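# Upper Bounds on Mono-jet, -photon and -Z Signals of a Supersymmetric (B−L) Model at the Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invisible decays of the $Z'$ of the $(B-L)$ Supersymmetric Standard Model (BLSSM), dominated by sneutrinos, have been reported to be discoverable with 300 fb$^{-1}$ at the Large Hadron Collider (LHC). I replace this benchmark-based estimate by analytic bounds which hold for every superpartner spectrum. The main tool is a leading-order inequality: at fixed momentum of the jet, photon or $Z$, the cross section falls with the invisible mass at least as fast as one elementary function. It requires only that the parton momentum densities decrease with $x$, and it is optimal under that assumption. If the BLSSM is perturbative up to the unification scale, its mono-jet yield in every bin is at most 0.41 times that of the standard dark matter benchmark with an equal or lighter mediator. With arbitrary kinetic mixing the factor is 0.95, provided up-type quarks dominate. For $M_{Z'}\ge2.65$ TeV the yield thus stays below that of a signal which is barely excludable with 3000 fb$^{-1}$. The published sneutrino rates exceed a bound valid to all orders in QCD by more than three orders of magnitude.

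## 1 Introduction

The BLSSM ties neutrino masses to a gauged $U(1)_{B-L}$, and so predicts both a $Z'$ boson and right-handed sneutrinos. The chain $Z'\to\tilde\nu_R\tilde\nu_R^*\to\nu\bar\nu\tilde\chi^0_1\tilde\chi^0_1$ would test the two together. It can be seen only through Initial State Radiation (ISR). Abdallah, Fiaschi, Khalil and Moretti simulated it with a jet, photon or $Z$ probe [1,2] and reported discovery-level significances at 300 fb$^{-1}$.

The question remains current. Ref. [3] treats $Z'$ masses near 2.3 TeV as viable. Ref. [4] lists the invisible sneutrino mode among the signatures of the model, but simulates only visible ones. Outside supersymmetry, invisible $Z'$ decays were studied in [5,6], and dilepton searches were found to be more sensitive in a range of models [7,8]. These are numerical studies, which do not determine what another spectrum or selection could achieve.

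This paper gives bounds which cover all spectra, and all selections on the probe momentum, at once. I start from the spectral decomposition of Bae, Jung and Park [9] (see also [10]) and from standard results on $Z'$ widths and kinetic mixing [11,12]. To my knowledge, the inequality (14) for the dependence on the invisible mass is new, as are its consequences (15) and (18). One step in its proof is a special case of a theorem of Efron [13]. The outcome reverses the conclusion of [1,2].

Throughout, the signal is the squared $Z'$-exchange amplitude into a pair of spin-0 or spin-1/2 particles, followed by any cascade, with the probe emitted from the initial state. Interference with $Z$ exchange, and associated production such as $Z'h'$, are not included. Standard Model (SM) fermion masses and $Z$–$Z'$ mass mixing are neglected. No simulation is used other than published ones.

Sec. 2 bounds the invisible decay rates and Sec. 3 the couplings. Secs. 4–6 treat the three probes, and Sec. 7 concludes.

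## 2 The $Z'$ and its invisible decays in the BLSSM

Let $M$ be the $Z'$ mass. A chiral superfield couples to the $Z'$ with strength

$$z=g\,(B-L)+\tilde g\,Y. \tag{1}$$

Here $\tilde g$ describes kinetic mixing, and $g=g_{B-L}/2$ in the normalisation of [1]. Besides the MSSM fields there are three $\hat N^c$ with $B-L=1$ and two singlets with $B-L=\mp2$. Denote the sum of $z^2$ by $T$ for all chiral superfields, by $T_{\rm SM}$ for the SM fermions, and by $T_c$ for the charged SM fermions. With $g_q^2=(z_{q_L}^2+z_{q_R}^2)/2$,

$$\begin{aligned}
T&=24g^2+16g\tilde g+11\tilde g^2, & g_u^2&=\tfrac19g^2+\tfrac5{18}g\tilde g+\tfrac{17}{72}\tilde g^2,\\
T_{\rm SM}&=13g^2+16g\tilde g+10\tilde g^2, & g_d^2&=\tfrac19g^2-\tfrac1{18}g\tilde g+\tfrac5{72}\tilde g^2,\\
T_c&=10g^2+13g\tilde g+\tfrac{37}4\tilde g^2 .
\end{aligned} \tag{2}$$

The massless quark current is conserved, so only the spin-1 part of the decay tensor contributes. After integration over the decay products, the rate for a final state $F$ and a probe of momentum $k$ factorises [9]:

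$$S_F(k)=\sum_q g_q^2\int dQ^2\,\rho_F(Q^2)\,\Sigma_q(k;Q^2). \tag{3}$$

Here $\Sigma_q$ is the rate for producing the probe together with a vector of mass $Q$ that has unit coupling to flavour $q$. Write the running partial width as $\Gamma_F(Q)=n_FQ/24\pi$. The Breit–Wigner density is then

$$\rho_F=\frac1\pi\frac{Q\,\Gamma_F}{(Q^2-M^2)^2+Q^2\Gamma^2}=\frac{24\,n_F}{Q^2(\Delta+n_{\rm tot}^2)},\qquad \Delta=\Big[24\pi\Big(1-\frac{M^2}{Q^2}\Big)\Big]^2. \tag{4}$$

A massless Weyl fermion has $n=z^2$. Masses and mixings can only reduce the total, as I now show.

In the mass basis, the fermion couplings form a Hermitian matrix $C$ with $\sum_{ij}|C_{ij}|^2=\sum z^2$. Put $p_\pm=(m_i\pm m_j)^2/Q^2$. The tree-level weight of an open ordered pair $(i,j)$ is

$$\sqrt{(1-p_+)(1-p_-)}\,\Big[({\rm Re}\,C_{ij})^2(1-p_+)\big(1+\tfrac{p_-}2\big)+({\rm Im}\,C_{ij})^2(1-p_-)\big(1+\tfrac{p_+}2\big)\Big]. \tag{5}$$

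Since $(1-p)(1+p/2)^2=1-\frac34p^2-\frac14p^3\le1$, this is at most $|C_{ij}|^2$.

The couplings of the real scalars form an antisymmetric matrix $A$ with $\sum_{i<j}A_{ij}^2=\sum z^2$. A scalar pair has weight $\frac12A_{ij}^2[(1-p_+)(1-p_-)]^{3/2}\le\frac12A_{ij}^2$.

Cascade decays multiply these weights by probabilities. Therefore, at every $Q^2$,

$$n_{\rm inv}+T_c\le\tfrac32T,\qquad n_{\tilde\nu_R}\le\tfrac32g^2. \tag{6}$$

The first bound allows *every* pair other than the charged SM fermions to be invisible. The second neglects left–right sneutrino mixing, which is suppressed by $Y_\nu\lesssim10^{-6}$.

The production factor and the denominator of (4) are common to all final states. Hence

$$S_{\tilde\nu_R}\le\frac{g^2}{2(g+\tilde g/2)^2}\,S_{\nu\bar\nu},\qquad 
S_{\tilde\nu_R}\le\frac{\frac32g^2}{(g+\tilde g/2)^2+(g+\tilde g)^2}\,S_{e^+e^-}\le\frac{15}2\,S_{e^+e^-}. \tag{7}$$

The last constant is the maximum over $\tilde g$, reached at $\tilde g=-6g/5$. Eq. (7) holds for any width, to all orders in QCD, and after any cuts which do not act on the $Z'$ decay products.

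## 3 Theoretical and experimental limits on the BLSSM

Consider perturbativity first. Keep the charges $q_a=(Y,B-L)$ fixed, and let $h_{ab}$ be the Abelian gauge kinetic matrix. It decreases with the scale $\mu$. Above all thresholds, at one loop,

$$\frac{dh_{ab}}{d\ln\mu}=-\frac1{8\pi^2}\sum q_aq_b .$$

The $Z'$ direction $v=(\tilde g,g)$ is normalised by $v^Th(M)v=1$. Suppose that all particles lie below $\mu_S=10$ TeV, and that $h$ stays positive up to $\Lambda=2\times10^{16}$ GeV. Then $1\ge v^Th(\mu_S)v\ge T\ln(\Lambda/\mu_S)/8\pi^2$, so

$$T\le2.79<\frac{17}6 . \tag{8}$$

I call the model *perturbative* when $T\le17/6$. Additional singlets, as in the inverse seesaw version, only add to $T$, and the first bound in (6) still holds.

Eq. (6) also limits the width:

$$\frac{T_{\rm SM}}{24\pi}\le\frac\Gamma M\le\frac T{16\pi}.$$

The $WW$ and $Zh$ modes are counted here through their Goldstone bosons. A perturbative BLSSM thus has $\Gamma/M<5.7\%$.

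The couplings tabulated for the two points analysed in detail in [1] correspond to the following values.

| Point | $M$ [GeV] | $(g,\tilde g)$ | Allowed $\Gamma$ [GeV] | $\Gamma$ in [1] [GeV] |
|---|---|---|---|---|
| narrow | 2448 | $(0.200,-0.050)$ | 12–41 | 100 |
| wide | 2008 | $(0.165,-0.376)$ | 20–49 | 810 |

*Table 1. No superpartner spectrum reproduces the widths quoted in [1].*

On the experimental side, the ATLAS dilepton search [14] excludes a heavy vector triplet with fermion coupling $g_f>0.07,\ 0.23,\ 0.49$ at $M=3,\ 4,\ 5$ TeV, for vanishing Higgs coupling. Its neutral member couples with strength $g_f/2$ to 24 Weyl fermions. It therefore has $g_q^2=g_f^2/8$ and ${\rm BR}(e^+e^-)=1/24$.

For $\tilde g=0$ the BLSSM quark couplings are also flavour universal, so

$$w_e\equiv g_q^2\,{\rm BR}(Z'\to e^+e^-)\le g_f^2/192 . \tag{9}$$

This rescaling uses the narrow width approximation and, like [14], neglects interference. It enters only Table 2.

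## 4 Mono-jet signal

### Dependence on the invisible mass

I work at Leading Order (LO), with renormalisation and factorisation scales that depend only on the probe momentum. Let the probe have mass $m$, transverse momentum $p_T$ and rapidity $y$, and put $m_T^2=m^2+p_T^2$. Parametrise the incoming momentum fractions as

$$x_1=x_+a,\quad x_2=x_-b,\qquad a=1+\alpha,\quad b=1+\beta,\qquad x_\pm=m_Te^{\pm y}/\sqrt s .$$

Then $\hat s=ab\,m_T^2$, $\hat t=m^2-a\,m_T^2$ and $\hat u=m^2-b\,m_T^2$. The condition $(p_1+p_2-k)^2=Q^2$ becomes

$$\alpha\beta=r,\qquad r(Q^2)=\frac{Q^2+p_T^2}{m_T^2},\qquad\alpha,\beta>0 .$$

Write the squared matrix element of a partonic channel as $c\,ab\,\omega$, where $c$ contains the couplings and colour factors. The channel contributes

$$\frac{d\sigma}{dp_T^2dy}=\frac c{16\pi s\,m_T^2}\int_0^\infty\frac{d\alpha}\alpha\,f_1(x_+a)\,f_2(x_-b)\,\omega\,\Big|_{\beta=r/\alpha}, \tag{10}$$

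with parton densities $f_i(x)=0$ for $x>1$. All the dependence on $Q$ now lies in $r$.

For a jet, $m=0$. The standard matrix elements [15] are proportional to $(\hat t^2+\hat u^2+2Q^2\hat s)/\hat t\hat u$ for $q\bar q$, and to $-(\hat s^2+\hat u^2+2Q^2\hat t)/\hat s\hat u$ for $qg$. They give

$$\omega_{q\bar q}=\frac{\alpha^2}{a^2}+\frac{\beta^2}{b^2},\qquad 
\omega_{qg}=\frac{\beta^2}{b^3}+\frac1b\Big(\frac1a+\frac1b\Big)^2 . \tag{11}$$

The other channels follow by exchanging the beams or conjugating the quark.

Call a term *admissible* if it equals $(\alpha/a)^2H$ or $(\beta/b)^2H$, where $H\ge0$ is non-increasing in each of $\alpha$ and $\beta$. Every term in (11) is admissible. For the first three, $H=1,\ 1,\ 1/b$. The last term is itself non-increasing, and so is $a^2/\alpha^2$.

I use two assumptions on the parton densities, needed only for $x\ge x_\pm$:

- **(P1)** Each $f_i(x)$ is non-increasing.
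- **(P2)** Each $xf_i(x)$ is non-increasing. This implies (P1).

Both describe the familiar shape of the densities at scales of 100 GeV and above. I have not tested them on a particular fit.

Take a term $(\alpha/a)^2H$ in (10). Raising $r$ at fixed $\alpha$ raises $\beta$, and under (P1) this cannot increase the integrand. The mirror terms are treated at fixed $\beta$, using the measure $d\beta/\beta$. Thus

$$\text{(P1)}\quad\Longrightarrow\quad\Sigma_q(k;Q^2)\ \text{is non-increasing in }Q^2. \tag{12}$$

Under (P2) the rate of decrease can be determined. Define

$$J(r)=\int_0^\infty\frac{\alpha^2\,d\alpha}{(1+\alpha)^3(\alpha+r)}=\frac{r^2\ln r}{(r-1)^3}-\frac{3r-1}{2(r-1)^2},\qquad J(1)=\frac13 . \tag{13}$$

The claim is that

$$\boxed{\ \text{(P2)}\quad\Longrightarrow\quad\frac{\Sigma_q(k;Q^2)}{J\big(r(Q^2)\big)}\ \text{is non-increasing in }Q^2.\ } \tag{14}$$

To prove it, put $G=x_1f_1(x_1)\,x_2f_2(x_2)\,H$. By (P2), $G$ is non-increasing in both $\alpha$ and $\beta$. Up to a factor independent of $Q$, the term $(\alpha/a)^2H$ contributes

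$$\int\frac{d\alpha}\alpha\frac{\alpha^2}{a^3b}\,G=J(r)\,\langle G\rangle_r .$$

The average is taken in a probability distribution on the curve $\alpha\beta=r$. Its densities in the two coordinates are

$$P_r(\alpha)\propto\frac{\alpha^2}{(1+\alpha)^3(\alpha+r)},\qquad \tilde P_r(\beta)\propto\frac1{(1+\beta)(\beta+r)^3}.$$

For $r>r'$, the ratios $P_r/P_{r'}\propto(\alpha+r')/(\alpha+r)$ and $\tilde P_r/\tilde P_{r'}\propto[(\beta+r')/(\beta+r)]^3$ are both increasing. Every quantile of $\alpha$, and every quantile of $\beta$, is therefore non-decreasing in $r$.

Let $\alpha_r(u)$ be the $u$-quantile of $\alpha$. Then $r/\alpha_r(u)$ is the $(1-u)$-quantile of $\beta$, so both arguments of $G$ in

$$\langle G\rangle_r=\int_0^1du\;G\big(\alpha_r(u),\,r/\alpha_r(u)\big)$$

are non-decreasing in $r$. Hence $\langle G\rangle_r$ is non-increasing, which is the case of [13] needed here. The mirror terms give the same $J$. Summing over terms and channels proves (14).

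### Signal-to-background ratio

The irreducible background, with an on-shell $Z\to\nu\bar\nu$, is $B=\sum_qw_q^Z\,\Sigma_q(k;M_Z^2)$. Here $w^Z_q$ is the squared $Z$ coupling, defined like $g_q^2$, times ${\rm BR}(Z\to\nu\bar\nu)=0.2$. Numerically, $w_u^Z=0.00787$ and $w_d^Z=0.0101$.

For the signal with $M_Z\le Q\le\sqrt s$, define

$$W=\int dQ^2\rho_F,\qquad \frac1{M_*^2}=\frac1W\int dQ^2\,\frac{\rho_F}{Q^2}.$$

For a narrow resonance, $W$ is the branching ratio and $M_*=M$.

As a function of $\tau=1/Q^2$, the factor $1/(\alpha+r)$ in (13) equals $m_T^2\tau/[1+(\alpha m_T^2+p_T^2)\tau]$, which is concave. Jensen's inequality then gives $\int dQ^2\rho_F\,J\le W J(r(M_*^2))$. Together with (14), this yields

$$\boxed{\ \frac{S_F(k)}{B(k)}\le\max_q\frac{g_q^2\,W}{w_q^Z}\;\frac{J\big(r(M_*^2)\big)}{J\big(r(M_Z^2)\big)}.\ } \tag{15}$$

The bound holds at each $(p_T,y)$ and for any line shape, and it contains no parton density. No cut or classifier built on the jet momentum can reach a purity above the largest value of (15) in the region it selects.

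For $\tilde g=0$, Eqs. (7) and (9) give $g_q^2W\le\frac34w_e$ for the sneutrinos. Using $w^Z_q\ge0.0078$ gives Table 2.

| $M$ [TeV] | $p_T=250$ GeV | $p_T=500$ GeV | $p_T=1$ TeV |
|---|---|---|---|
| 3 | 0.019% | 0.048% | 0.11% |
| 4 | 0.14% | 0.35% | 0.82% |
| 5 | 0.43% | 1.2% | 2.9% |

*Table 2. Upper bounds on the sneutrino $S/B$ for $\tilde g=0$. If all neutral pairs are invisible, then $n_F\le21g^2$ and the entries are multiplied by 14.*

### The whole parameter space

The experiments quote their reach for a reference model. Its mediator has axial coupling $1/4$ to all quarks and coupling 1 to a light invisible Dirac fermion. It therefore has $g_q^2n_{\rm inv}=1/8$ and $n_{\rm tot}=n_0=17/4$. By (4), its signal is

$$S_{\rm ref}(k;M)=3\int_0^\infty\frac{du}u\,\frac{\sum_q\Sigma_q(k;uM^2)}{[24\pi(1-1/u)]^2+n_0^2}. \tag{16}$$

By (12), this is non-increasing in $M$.

Now compare the BLSSM with the reference model at equal mass. Suppose that the channels other than $F$ have total weight at least $t$. At every $Q^2$,

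$$\frac{g_q^2\rho_F}{(g_q^2\rho)_{\rm ref}}\le8g_q^2n_F\,\frac{\Delta+n_0^2}{\Delta+(n_F+t)^2}\le8g_q^2n_F\max\Big\{1,\frac{n_0^2}{(n_F+t)^2}\Big\}. \tag{17}$$

Take $F$ to include all invisible states, and $t=T_c$. In a perturbative model, (6) gives $n_F+T_c\le17/4=n_0$, so the second entry of the maximum applies. Since $n_F/(n_F+T_c)^2\le1/(4T_c)$, the ratio (17) is at most $\frac{289}8\,g_q^2/T_c$. Inserting this in (3) and using (16) gives

$$\boxed{\ S_{\rm inv}(k;M)\le\lambda\,S_{\rm ref}(k;M_0)\quad\text{for all }k\text{ and all }M_0\le M,\qquad\lambda=\frac{289}8\max_q\frac{g_q^2}{T_c}.\ } \tag{18}$$

This includes the off-shell tails and needs only (P1). For $\tilde g=0$ one has $g_q^2/T_c=1/90$, so $\lambda=289/720<0.41$.

For general $\tilde g$, the maximum $\kappa$ of a ratio of two quadratic forms is the larger root of their characteristic equation. From (2):

| Ratio | Equation | $\kappa$ |
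|---|---|---|
| $g_u^2/T_c$ | $7236\kappa^2-228\kappa+1=0$ | 0.02624 |
| $g_d^2/T_c$ | $7236\kappa^2-300\kappa+1=0$ | 0.03780 |
| $(g_u^2+g_d^2)/2T_c$ | $7236\kappa^2-264\kappa+2=0$ | 0.02575 |

Thus $\lambda\le1.37$ for any mixing. Suppose further that up-type quarks supply at least half of $\sum_q\Sigma_q$, as expected for protons at large $x$. The flavour-weighted coupling is then at most $\max\{g_u^2,(g_u^2+g_d^2)/2\}$, and (18) holds with $\lambda=0.95$.

For the sneutrinos alone, take $t=T_{\rm SM}$. The middle expression in (17) increases with $n_F$ for $n_F\le t$, so one may set $n_F=\frac32g^2$. For $\tilde g=0$ and $g\le0.54$, this gives $\lambda\le0.115$. The 3 TeV point of [4], with $(g,\tilde g)=(0.5,-0.6)$, violates (8). Its invisible sneutrino signal nevertheless obeys (18) with $\lambda=0.46$, under the same flavour assumption.

ATLAS expects to exclude the reference model at 95% CL up to 2.20 TeV with 300 fb$^{-1}$, and up to 2.65 TeV with 3000 fb$^{-1}$ [16]. Above these masses, the yield of a perturbative BLSSM is thus, in every bin, at most $\lambda$ times that of a signal which is barely excludable. The same factor bounds $S/\sqrt{B+\sigma_B^2}$ in any counting region, and its quadrature sum over independent bins.

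The derivation also applies outside the BLSSM. Any $Z'$ with flavour-universal $g_q$ has $T_c\ge36g_q^2$. If its running width obeys $n_{\rm tot}\le17/4$, it satisfies (18) with $\lambda=289/288$. The reference model is therefore within 0.4% of the largest possible rate in this class.

### The published benchmarks

With the left-handed lepton couplings tabulated in [1], Eq. (7) limits $S_{\tilde\nu_R}/S_{\nu\bar\nu}$ to 0.66 for the narrow point and 31 for the wide one. Table 3 compares these limits with the published cut flows. Its last column keeps the neutrino, neutralino and background yields of [1], and replaces the sneutrino yield by its maximum.

| Probe | Point | $S_{\tilde\nu_R}/S_{\nu\bar\nu}$ in [1] | Bound | $S/\sqrt B$ in [1] | Bound |
|---|---|---|---|---|---|
| jet | narrow | $4.8\times10^3$ | 0.66 | 170 | 0.061 |
| jet | wide | $5.0\times10^6$ | 31 | 510 | 0.007 |
| $\gamma$ | narrow | $4.3\times10^4$ | 0.66 | 83 | 0.004 |
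| $\gamma$ | wide | $4.8\times10^6$ | 31 | 300 | 0.003 |
| $Z$ | narrow | $4.8\times10^4$ | 0.66 | 9.3 | $4\times10^{-4}$ |
| $Z$ | wide | $5.7\times10^6$ | 31 | 5.0 | $6\times10^{-5}$ |

*Table 3. Ratios before selection, and significances after all cuts at 300 fb$^{-1}$.*

Resonant yields scale as $1/\Gamma$. Correcting the widths of Table 1 could therefore raise the last column by factors of about 8 (narrow) and 40 (wide). Every entry would remain below one.

Eq. (15) gives a check which does not rely on any signal sample of [1]. The sneutrino branching ratio is at most $\frac32g^2/(\frac32g^2+T_{\rm SM})$, which equals 0.135 and 0.050 for the two points. For a narrow resonance, this implies $S_{\tilde\nu_R}/B\le0.07$ and $0.13$ at every $p_T$. The published ratios to $Z(\nu\bar\nu)j$ are 2.1 and 6.3. I have not identified the origin of the discrepancy.

## 5 Single-photon signal

For an isolated photon, only $q\bar q$ annihilation contributes at LO. The kernel is again $\omega_{q\bar q}$, and $c$ is proportional to the squared quark charge. This factor is common to the signal, the $Z\gamma$ background and the reference model. Eqs. (12), (14), (15) and (18), together with Table 2, therefore hold unchanged.

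This channel also shows that (14) is optimal. Take $xf_i(x)$ constant on $(0,1)$, and let $x_\pm\to0$ at fixed $r$. Then $G$ is constant and the limits of integration recede, so $\Sigma_q\propto J(r)$. No faster fall with $Q$ can be deduced from (P2) alone.

## 6 $Z$-ISR signal

Now $m=M_Z$, and I integrate over the decay angles of the probe. The matrix element for two neutral vectors is proportional to [17]

$$(\hat t\hat u-m^2Q^2)\Big(\frac1{\hat t^2}+\frac1{\hat u^2}\Big)+\frac{2\hat s(m^2+Q^2)}{\hat t\hat u}.$$

Put $\xi=p_T^2/m_T^2\in(0,1)$. The kinematics of Sec. 4 gives

$$\hat t=-m_T^2(\alpha+\xi),\qquad \hat u=-m_T^2(\beta+\xi),\qquad \hat t\hat u-m^2Q^2=\hat s\,p_T^2,$$

and

$$\frac{m^2+Q^2}{m_T^2}=(\alpha+\xi)(\beta+\xi)-\xi(\alpha+\beta+2\xi)+(1-\xi)^2 .$$

Substituting and dividing by $ab$,

$$\omega_Z=\frac{\alpha^2+\xi(1-\xi)}{(\alpha+\xi)^2}+\frac{\beta^2+\xi(1-\xi)}{(\beta+\xi)^2}+\frac{2(1-\xi)^2}{(\alpha+\xi)(\beta+\xi)} . \tag{19}$$

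The first term is admissible with

$$H=\Big[1+\frac{\xi(1-\xi)}{\alpha^2}\Big]\Big(\frac{1+\alpha}{\alpha+\xi}\Big)^2,$$

since both factors decrease with $\alpha$. The second term is its mirror image. The third is non-increasing in both variables, and hence admissible. Eqs. (12) and (14) thus hold for a massive probe, with the same function $J$.

Because the probe couples chirally, $g_q^2$ must be replaced by $\sum_h(z^Z_h)^2z_h^2/\sum_h(z_h^Z)^2$, where $h=q_L,q_R$ and $z_h^Z$ are the $Z$ couplings. The same replacement applies in $w_q^Z$. Eq. (15) then bounds the ratio to the $ZZ$ background, with $J(r(M_Z^2))=1/3$. For $\tilde g=0$ the signal coupling is unchanged, and (18) again holds with $\lambda<0.41$.

## 7 Summary and conclusions

One function, $J$, bounds the dependence on the invisible mass of all three ISR signatures. It gives a limit on $S/B$ for any spin-1 mediator with flavour-diagonal quark couplings, without a parton density fit or an event sample.

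Applied to the BLSSM, these bounds replace the benchmark estimates of [1,2] with a statement about the whole perturbative parameter space. The reported discovery potential is absent. The sneutrino rates behind it violate (7) by factors of at least 7000, and no choice of superpartner masses can restore them. For $M\ge2.65$ TeV, the mono-jet yield stays below that of the reference model at its projected 3000 fb$^{-1}$ exclusion limit. With kinetic mixing, this last statement assumes up-type dominance.

The bounds have two main limitations. First, Eq. (7) holds to all orders in QCD, but (12)–(18) are LO parton-level statements resting on (P1) or (P2). Second, (18) orders event yields. It does not by itself order the significances in a shape fit with correlated systematic errors.

Within these limits, a large mono-jet excess could not be attributed to sneutrinos from a perturbative BLSSM $Z'$. Evidence for this sector is better sought in dileptons and in visible cascades such as those of [4].
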